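\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hd}{h^{\downarrow}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\q}{\mathbf{q}}

\title{A short proof that critical $O(2)$ gaskets are $3/2$-stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kammerer showed that the gasket of a critical rigid $O(2)$ loop-decorated planar map is a $3/2$-stable map. We give a short and elementary proof of this theorem and of the result on random walks behind it. Using the discrete Hilbert transform, we write the partition function as a single integral whose integrand turns out to be positive, and we read off the asymptotics. The same formula removes the sign assumption from Kammerer's description of the critical weight sequences.
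\end{abstract}

\section{Introduction}

\subsection{$O(n)$ loop-decorated planar maps and their gaskets}

The $O(n)$ loop model is one of the standard ways of coupling a random planar map to a statistical system. We are concerned with its rigid version, due to Borot, Bouttier and Guitter \cite{BBG12}. For $n\in(0,2)$, the part of a critical configuration lying outside all the loops is one of the maps with large faces studied by Le Gall and Miermont \cite{LGM11}; see \cite{BBG12,Bud18}. The value $n=2$ was treated for arbitrary face weights by Kammerer \cite{Kam24}. The purpose of this note is to simplify his proof.

All maps below are finite, planar, rooted and bipartite, and the perimeter of a map is the degree of its root face. Fix a non-zero sequence $\q=(q_k)_{k\ge1}$ in $[0,\infty)$. Give weight $q_k$ to each non-root face of degree $2k$, and give each map the product of the weights of these faces. The partition function $W^{(\ell)}$ is the total weight of the maps of perimeter $2\ell$, with the convention $W^{(0)}=1$. One calls $\q$ \emph{admissible} when every $W^{(\ell)}$ is finite. In that case $W^{(\ell+1)}/W^{(\ell)}$ has a limit $c_\q\in(0,\infty)$ \cite[Lemma 3.13]{Cur23}.

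A rigid loop configuration is a family of disjoint simple cycles of the dual map which avoid the root face and cross only quadrangles, each time from one side to the opposite one. In the model with parameters $(\widetilde\q,h,n)$, a loop weighs $n$, a crossed quadrangle weighs $h$, and any other non-root face of degree $2k$ weighs $\tilde q_k\ge0$. Erasing the outermost loops together with their contents leaves the \emph{gasket}. By \cite{BBG12}, when the partition functions of the loop model are finite, they coincide with the numbers $W^{(\ell)}$ of an admissible sequence $\q$, the weight sequence of the gasket, and
\[
q_k=\tilde q_k+n\,h^{2k}\,W^{(k)},\qquad k\ge1 .
\]
Following \cite{Bud18}, the model is \emph{non-generic critical} (here simply \emph{critical}) if $n>0$ and $h=1/c_\q$. For $n=2$, the weights of a critical gasket therefore satisfy
\begin{equation}\label{eq:gasket}
q_k\ \ge\ 2\,c_\q^{-2k}\,W^{(k)}\qquad\text{for all }k\ge1 .
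\end{equation}

\subsection{Main results}

A function $L:(0,\infty)\to(0,\infty)$ is \emph{slowly varying} if $L(\lambda x)/L(x)\to1$ as $x\to\infty$, for each $\lambda>0$. The following is Theorem 1.1 of \cite{Kam24}, with two small additions: the function $L_\q$ is increasing, and the asymptotic equivalence is an equality.

\begin{theorem}\label{th:maps}
If $\q$ is admissible and satisfies \eqref{eq:gasket}, then
\[
W^{(\ell)}=c_\q^{\ell+1}\,\frac{L_\q(\ell)}{2\ell^2}\qquad\text{for all }\ell\ge1,
\]
where $L_\q$ is increasing and slowly varying, $1=O(L_\q(\ell))$ and $L_\q(\ell)=O(\log\ell)$.
\end{theorem}

In the terminology of \cite{CR20}, the gasket is thus a $3/2$-stable map. As in \cite{Kam24}, the theorem comes from a statement about probability distributions on $\Z$. Put $\hd(\ell)=4^{-\ell}\binom{2\ell}{\ell}$ for $\ell\ge0$ and $\hd(\ell)=0$ for $\ell<0$. We say that $\hd$ is \emph{$\nu$-harmonic on $\Z_{\ge1}$} if $\sum_{k\in\Z}\nu(k)\hd(p+k)=\hd(p)$ for every $p\ge1$. We write $\delta_j$ for the Dirac mass at $j$. The next result contains Theorem 1.2 of \cite{Kam24}.

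\begin{theorem}\label{th:walk}
Let $\nu\ne\delta_0$ be a probability distribution on $\Z$ for which $\hd$ is $\nu$-harmonic on $\Z_{\ge1}$. Suppose that
\[
g_j:=\nu(j-1)-\nu(-j-1)\ \ge\ 0\qquad\text{for all }j\ge1,
\]
and set $s=\sum_{j\ge1}jg_j$. Then $s\le1$, and $\nu(-k-1)=L(k)/k^2$ for all $k\ge1$, where
\begin{equation}\label{eq:L}
L(x)=\frac{2}{\pi^2}\int_0^\infty\frac{x^2}{t^2+x^2}\,\rho(t)\,\frac{dt}{t},
\qquad
\rho(t)=\tanh(\pi t)\bigg(\frac{t^2}{t^2+1}-\sum_{j\ge1}jg_j\,\frac{t^2}{t^2+j^2}\bigg).
\end{equation}
The function $L$ is positive, increasing and slowly varying on $(0,\infty)$, and
\begin{equation}\label{eq:log}
\frac{L(x)}{\log x}\ \xrightarrow[x\to\infty]{}\ \frac{2(1-s)}{\pi^2}.
\end{equation}
In particular, as $k\to\infty$:
\begin{itemize}
\item if $s\in[0,1)$, then $\nu(-k)\sim c\,(\log k)/k^2$ with $c=2(1-s)/\pi^2>0$;
\item if $s=1$, then $\nu(-k)\sim L(k)/k^2$ with $L(k)=o(\log k)$ and $1=O(L(k))$.
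\end{itemize}
\end{theorem}

\subsection{Connections with other works}

The closest work is \cite{Kam24}, which contains the only earlier proof we know in this generality. It identifies the descending ladder heights of the $\nu$-random walk and uses the Wiener--Hopf factorisation to express $\nu$ as an iterated series in the $g_j$. Six further steps estimate this series, with separate arguments for three regimes. We keep three ideas from that paper: the reduction of Theorem \ref{th:maps} to Theorem \ref{th:walk}, the choice of the $g_j$ as the data from which $\nu$ is computed, and the use of a bound on $L(\lambda x)-L(x)$ to obtain slow variation. We use none of its results. The new ingredient is formula \eqref{eq:L}. It is proved without fluctuation theory, and it reduces all the estimates to the facts that $\rho(t)\to1-s$ and $0<\rho<1$.

Some particular models have been solved by other means. A\"id\'ekon, Da Silva and Hu \cite{AdSH24} handle rigid $O(2)$ quadrangulations by letting $n\uparrow2$. For fully packed triangulations, which are not covered by the rigid model, exact partition functions are obtained in \cite{DHPW25,BDS25}.

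Our tools are classical. Solving a linear equation by a particular solution and a uniqueness argument is also how the resolvent is found in \cite{BBG12}. The transform of Section \ref{sec:hilbert} is the Riesz--Titchmarsh transform, whose injectivity is well known \cite{Tit26}. Identity \eqref{eq:gauss} is an instance of Gauss's hypergeometric summation, and discrete Cauchy laws appear in the study of discrete Hilbert transforms in \cite{BK19}. We prove what we need of these facts.

\subsection{Outline}

Section \ref{sec:hilbert} contains three lemmas on the discrete Hilbert transform, and Section \ref{sec:proofs} deduces the two theorems. Section \ref{sec:weights}, on which the theorems do not depend, determines the possible sequences $(g_j)$ and treats two examples.

\section{The discrete Hilbert transform}\label{sec:hilbert}

Let $\A=\{\frac12,\frac32,\frac52,\dots\}$. For $u\in\ell^1(\Z)$ and $a\in\Z+\frac12$, define
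\[
\HH u(a)=\sum_{k\in\Z}\frac{u(k)}{k+a}.
\]
Since $|k+a|\ge\frac12$, we may exchange $\HH$ with any series or integral that converges absolutely in $\ell^1(\Z)$. The first lemma translates harmonicity into a condition on $\HH$.

\begin{lemma}\label{lem:harmonic}
Let $u\in\ell^1(\Z)$ and $v(m)=\sum_{k\in\Z}u(k)\hd(k+m)$. If $v(m)=0$ for all $m\ge0$, then $\HH u=0$ on $\A$.
\end{lemma}

\begin{proof}
Fix $k\in\Z$ and let $T_p=(k+p+\frac12)\,\hd(p)\,\hd(k+p)$. The relation $\ell\,\hd(\ell)=(\ell-\frac12)\hd(\ell-1)$ holds for all $\ell\in\Z$. Applying it with $\ell=k+p$ and then with $\ell=p$, we get
\begin{align*}
T_p-T_{p-1}&=\Big((k+p+\tfrac12)\hd(p)-(k+p)\hd(p-1)\Big)\hd(k+p)\\
&=(k+\tfrac12)\big(\hd(p)-\hd(p-1)\big)\hd(k+p).
\end{align*}
Now $T_{-1}=0$, and $T_p\to1/\pi$ because $\hd(p)\sim1/\sqrt{\pi p}$. Hence
\begin{equation}\label{eq:gauss}
\frac{1}{k+\frac12}=\pi\sum_{p\ge0}\big(\hd(p)-\hd(p-1)\big)\hd(k+p).
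\end{equation}
Replace $k$ by $k+m$, multiply by $u(k)$ and sum over $k$. Fubini's theorem applies since $0\le\hd\le1$ and $\sum_{p\ge0}|\hd(p)-\hd(p-1)|=2$. It gives
\begin{equation}\label{eq:Hv}
\HH u(m+\tfrac12)=\pi\sum_{p\ge0}\big(\hd(p)-\hd(p-1)\big)v(m+p),
\end{equation}
and the right-hand side vanishes for $m\ge0$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $u\in\ell^1(\Z)$ is even and $\HH u=0$ on $\A$, then $u=0$.
\end{lemma}

\begin{proof}
As $u$ is even, $\HH u$ is odd, so it vanishes on all of $\Z+\frac12$. For every $m\in\Z$, termwise integration gives
\[
\int_0^{2\pi}e^{im\theta}\Big(e^{i\theta/2}\sum_{k\in\Z}u(k)e^{ik\theta}\Big)d\theta=2i\,\HH u(m+\tfrac12)=0 .
\]
The continuous function in parentheses has zero Fourier coefficients. It therefore vanishes on $[0,2\pi]$, and $u=0$.
\end{proof}

The last lemma produces an even law which has the same transform on $\A$ as the Dirac mass $\delta_j$.

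\begin{lemma}\label{lem:P}
For each integer $j\ge1$, the formula
\[
P_j(k)=\frac{2}{\pi^2}\int_0^\infty\frac{t\tanh(\pi t)}{t^2+k^2}\,\frac{j}{t^2+j^2}\,dt,\qquad k\in\Z,
\]
defines an even probability distribution on $\Z$, and $\HH P_j=\HH\delta_j$ on $\A$.
\end{lemma}

\begin{proof}
For $t>0$, the classical identity $\sum_{k\in\Z}(t^2+k^2)^{-1}=\pi/(t\tanh(\pi t))$ says that
\[
C_t(k)=\frac{t\tanh(\pi t)}{\pi(t^2+k^2)}
\]
is a probability distribution on $\Z$, the discrete Cauchy law. The sequence $P_j$ is the mixture of these even laws with respect to the probability density $\frac2\pi\frac{j}{t^2+j^2}$ on $(0,\infty)$. This proves the first claim.

Let $a\in\A$, and sum the identity
\[
\frac{t^2+a^2}{(t^2+k^2)(k+a)}=\frac1{k+a}-\frac{k}{t^2+k^2}+\frac{a}{t^2+k^2}
\]
over $|k|\le N$. The first sum on the right tends to $0$ as $N\to\infty$, since all its terms but the last $2a$ cancel in pairs. The second sum is zero. Thus $\HH C_t(a)=a/(t^2+a^2)$, and by partial fractions
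\begin{equation}\label{eq:cauchy}
\HH P_j(a)=\frac2\pi\int_0^\infty\frac{a}{t^2+a^2}\,\frac{j}{t^2+j^2}\,dt=\frac1{j+a}=\HH\delta_j(a).\qedhere
\end{equation}
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:maps} from Theorem \ref{th:walk}}

We need one standard fact about Boltzmann maps, due to Budd \cite{Bud16}; see \cite[Lemma 5.2 and Proposition 5.3]{Cur23}. For every admissible $\q$, the numbers
\begin{equation}\label{eq:nu}
\nu(k)=q_{k+1}\,c_\q^{k},\qquad \nu(-k-1)=2\,W^{(k)}c_\q^{-k-1}\qquad(k\ge0)
\end{equation}
form a probability distribution on $\Z$, and $\hd$ is $\nu$-harmonic on $\Z_{\ge1}$.

\begin{proof}[Proof of Theorem \ref{th:maps}]
The law \eqref{eq:nu} is not $\delta_0$, since it charges $-1$. By \eqref{eq:gasket}, it satisfies $g_j=c_\q^{j-1}\big(q_j-2c_\q^{-2j}W^{(j)}\big)\ge0$. Theorem \ref{th:walk} then gives
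\[
W^{(\ell)}=\tfrac12\,c_\q^{\ell+1}\nu(-\ell-1)=c_\q^{\ell+1}\frac{L(\ell)}{2\ell^2}.
\]
Take $L_\q=L$. We have $L(\ell)\ge L(1)>0$, and $L(\ell)=O(\log\ell)$ by \eqref{eq:log}.
\end{proof}

\subsection{Proof of Theorem \ref{th:walk}}

\begin{proof}[Proof of Theorem \ref{th:walk}]
Since $0\le g_j\le\nu(j-1)$, we have $\sum_{j\ge1}g_j\le1$. At this stage $s$ may be infinite.

\medskip\noindent
\emph{Step 1: the formula.} We claim that
\begin{equation}\label{eq:formula}
\nu(k-1)=P_1(k)+\sum_{j\ge1}g_j\big(\delta_j(k)-P_j(k)\big)\qquad\text{for all }k\in\Z.
\end{equation}
The difference of the two sides is the summable sequence
\[
u=\big(\nu(\cdot-1)-\delta_1\big)+(\delta_1-P_1)-\sum_{j\ge1}g_j(\delta_j-P_j).
\]
It is even, because $u(k)-u(-k)=\nu(k-1)-\nu(-k-1)-g_k=0$ for $k\ge1$. Harmonicity at $p=m+1$ means that $\sum_k(\nu(k-1)-\delta_1(k))\hd(k+m)=0$ for $m\ge0$. So the transform of the first term of $u$ vanishes on $\A$ by Lemma \ref{lem:harmonic}. The transforms of the other terms vanish on $\A$ by Lemma \ref{lem:P}. Lemma \ref{lem:unique} gives $u=0$, which is \eqref{eq:formula}.

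Since $jt^2/(t^2+j^2)\le t/2$, both terms inside the parentheses in \eqref{eq:L} lie in $[0,t/2]$. Hence $|\rho(t)|\le t/2$, and the integral defining $L$ converges absolutely. For $k\ge1$, we evaluate \eqref{eq:formula} at $-k$ and use Tonelli's theorem:
\[
\nu(-k-1)=P_1(k)-\sum_{j\ge1}g_jP_j(k)=\frac2{\pi^2}\int_0^\infty\frac{\rho(t)}{t^2+k^2}\,\frac{dt}{t}=\frac{L(k)}{k^2}.
\]

\noindent
\emph{Step 2: the growth of $L$.} By monotone convergence, $\rho(t)\to1-s\in[-\infty,1]$ as $t\to\infty$. Fix $T>0$. The interval $(0,T)$ contributes at most $T/2$ in absolute value to the integral in \eqref{eq:L}, whereas
\[
\int_T^\infty\frac{x^2}{t^2+x^2}\,\frac{dt}{t}=\frac12\log\Big(1+\frac{x^2}{T^2}\Big)\sim\log x\qquad\text{as }x\to\infty.
\]
All limit points of $\frac{\pi^2}{2}L(x)/\log x$ therefore lie between $\inf_{t\ge T}\rho(t)$ and $\sup_{t\ge T}\rho(t)$. Letting $T\to\infty$ proves \eqref{eq:log}, whether or not $s$ is finite. As $L(k)=k^2\nu(-k-1)\ge0$ at the integers, it follows that $s\le1$.

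\medskip\noindent
\emph{Step 3: slow variation.} We can now write
\begin{equation}\label{eq:positive}
\frac{\rho(t)}{\tanh(\pi t)}=(1-s)\frac{t^2}{t^2+1}+\sum_{j\ge2}jg_j\Big(\frac{t^2}{t^2+1}-\frac{t^2}{t^2+j^2}\Big).
\end{equation}
Every term is non-negative for $t>0$. They all vanish only if $s=1$ and $g_j=0$ for $j\ge2$. This would mean $g_1=1$, hence $\nu(0)=1$, which is excluded. So $\rho>0$, and $L$ is positive and increasing. Moreover $\rho<1$ by \eqref{eq:L}, so for $\lambda>1$,
\[
0\le L(\lambda x)-L(x)\le\frac2{\pi^2}\int_0^\infty\Big(\frac{\lambda^2x^2}{t^2+\lambda^2x^2}-\frac{x^2}{t^2+x^2}\Big)\frac{dt}{t}=\frac{2}{\pi^2}\log\lambda .
\]
If $L(x)\to\infty$, this bound gives $L(\lambda x)/L(x)\to1$. Otherwise $L$ has a finite positive limit, and the same conclusion holds. Taking reciprocals covers $\lambda<1$, so $L$ is slowly varying.

Finally, $L(k/2)\le L(k-1)\le L(k)$ for $k\ge2$, whence $\nu(-k)=L(k-1)/(k-1)^2\sim L(k)/k^2$. The two cases of the theorem follow from \eqref{eq:log} and $L(k)\ge L(1)>0$.
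\end{proof}

\section{Weight sequences}\label{sec:weights}

\subsection{Characterisation of the sequences $(g_j)$}

Proposition 4.1 of \cite{Kam24} builds a law $\nu$ from a sequence $(g_j)$, on condition that the resulting numbers $\nu(k)$ be non-negative. By \eqref{eq:positive}, this condition is automatic.

\begin{proposition}\label{prop:bijection}
The map $\nu\mapsto(g_j)_{j\ge1}$ is a bijection from the laws satisfying the assumptions of Theorem \ref{th:walk} onto the non-negative sequences with $\sum_{j\ge1}jg_j\le1$ and $g_1\ne1$. Its inverse is given by \eqref{eq:formula}.
\end{proposition}

\begin{proof}
Section \ref{sec:proofs} shows that the map takes values in this set and is injective. Conversely, take such a sequence and define $\nu$ by \eqref{eq:formula}. It has total mass $1$, and $\nu(j-1)-\nu(-j-1)=g_j$. By \eqref{eq:positive} we have $\rho>0$, so for every $k\in\Z$,
\[
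\nu(k-1)\ge P_1(k)-\sum_{j\ge1}g_jP_j(k)=\frac2{\pi^2}\int_0^\infty\frac{\rho(t)}{t^2+k^2}\,\frac{dt}{t}>0 .
\]
Thus $\nu$ is a probability distribution other than $\delta_0$.

To check harmonicity, let $u=\nu(\cdot-1)-\delta_1$ and define $v$ as in Lemma \ref{lem:harmonic}. Lemma \ref{lem:P} gives $\HH u=0$ on $\A$. Identity \eqref{eq:Hv}, which holds for every summable $u$, then reads
\[
v(m)=\sum_{p\ge1}\big(\hd(p-1)-\hd(p)\big)v(m+p),\qquad m\ge0,
\]
with positive coefficients summing to $1$. By dominated convergence, $v(m)\to0$ as $m\to\infty$. If $\sup_{m\ge0}|v(m)|$ were positive, it would be attained at a largest index $m$, where the above equality would fail. Hence $v=0$ on $\Z_{\ge0}$, that is, $\hd$ is $\nu$-harmonic on $\Z_{\ge1}$.
\end{proof}

\subsection{Examples}

For a critical triple $(\widetilde\q,h,2)$, equation \eqref{eq:nu} gives $g_j=\tilde q_jh^{1-j}$ and $\nu(-1)=2h$. The expansion $\tanh(\pi t)=\frac2\pi\sum_{a\in\A}t/(t^2+a^2)$ and the integral in \eqref{eq:cauchy} yield
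\[
P_j(0)=\frac2{\pi^2}\sum_{a\in\A}\frac1{a(a+j)}=\frac{2}{\pi^2j}\sum_{m=1}^{j}\frac1{m-\frac12}.
\]
Taking $k=0$ in \eqref{eq:formula}, we find that every critical triple satisfies
\begin{equation}\label{eq:critical}
\pi^2h=2-\sum_{j\ge1}\frac{\tilde q_jh^{1-j}}{j}\sum_{m=1}^{j}\frac1{m-\frac12},
\qquad
\sum_{j\ge1}j\,\tilde q_jh^{1-j}\le1 .
\end{equation}

\subsubsection{The fully packed model}

When $\widetilde\q=0$, all the $g_j$ vanish and $\nu(k-1)=P_1(k)$. We obtain $h=2/\pi^2$ and
\[
W^{(\ell)}=\frac12\Big(\frac{\pi^2}{2}\Big)^{\ell}\int_0^\infty\frac{t\tanh(\pi t)}{(t^2+\ell^2)(t^2+1)}\,dt .
\]
Here $L_\q(\ell)\sim(2/\pi^2)\log\ell$, in agreement with \cite[Section 4.2.2]{Kam24}.

\subsubsection{Quadrangulations}

When $\tilde q_j=0$ for $j\ne2$, we have $s=2\tilde q_2/h$, and \eqref{eq:critical} becomes
\[
\tilde q_2=\frac32\Big(h-\frac{\pi^2}{2}h^2\Big),\qquad \tilde q_2\le\frac h2 .
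\]
This is the critical line of \cite{AdSH24}. If $\tilde q_2<h/2$, then $L_\q$ grows logarithmically by \eqref{eq:log}. At the endpoint $\tilde q_2=h/2$, where $h=4/(3\pi^2)$, we have $\rho(t)=3t^2\tanh(\pi t)/((t^2+1)(t^2+4))$. Then $\rho(t)/t$ is integrable, so $L_\q$ converges to a positive constant. These are the two behaviours found in \cite{AdSH24}.

\end{document}
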